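\documentclass{amsart}

\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\epsilon}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title[Bumpy Metrics for Harmonic Maps]{A Bumpy Metrics Theorem for Harmonic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be closed manifolds with $\dim M\ge 3$. We prove that for generic metrics on $M$ and $N$, a harmonic map from $M$ to $N$ has no nontrivial Jacobi fields unless it is constant or maps into a closed geodesic. We also prove that for a generic metric on $M$, even within a prescribed conformal class, every Jacobi field of every harmonic map into a round sphere is an infinitesimal rotation.
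\end{abstract}

\maketitle

\section{Introduction}

Generic Riemannian metrics are known to make several kinds of critical points nondegenerate: closed geodesics \cite{Abr70,Ano82}, closed minimal submanifolds \cite{Whi91,Whi17}, and, up to conformal automorphisms, prime branched minimal surfaces \cite{Moo06}. Less is known about harmonic maps whose domains have dimension three or more. Eells and Lemaire \cite{EL81} showed that a nondegenerate harmonic map persists when the metrics are perturbed. Generic boundary values, with the metrics held fixed, have been studied in \cite{HM92,Li26}. To my knowledge, the following questions have remained open for closed domains of dimension at least three:
\begin{enumerate}
\item Are harmonic maps nondegenerate when the metrics on the domain and the target are generic?
\item A harmonic map into a closed geodesic can be slid along the geodesic, so it belongs to a circle of harmonic maps. Is that circle generically a nondegenerate critical manifold?
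\item If the target is a round sphere and the metric on the domain is generic, is every Jacobi field an infinitesimal rotation?
\end{enumerate}

We answer all three. The answer to (1) is yes, except for constant maps and the maps in (2). The answer to (2) is no, but nondegeneracy fails at only finitely many points of each circle. The answer to (3) is yes, and it suffices to perturb the metric conformally.

The usual proof of such a theorem shows that the triples $(g,h,u)$, with $u$ harmonic from $(M,g)$ to $(N,h)$, form a Banach manifold, and then applies the Sard--Smale theorem. Here the required surjectivity can fail. Variations of $g$ do not detect a Jacobi field that preserves $u^*h$ to first order. Variations of $h$ detect only averages over the fibers of $u$, and a harmonic map need not be injective anywhere. We deal with this by counting jets: generically, a harmonic map either is a submersion somewhere, or is an embedding over some open subset of the target, or has rank at most one.

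The maps of rank one cannot be perturbed away, and in question (3) neither can the maps into great subspheres. They play the role that multiple covers play for minimal submanifolds, and we treat them with the main idea of White's paper \cite{Whi17}. One regards the troublesome solution as lying over a simpler one, and deforms the metric so that the simpler solution survives while the second variation of the troublesome one moves. For maps into geodesics, we use White's own deformation (Theorem~\ref{geodesic-theorem}). For spheres the target may not be changed, so we construct the deformation from the potential of a Schr\"odinger operator (Lemma~\ref{admissible-lemma}).

\section{The main theorem}

Throughout, $M$ and $N$ are closed, connected, smooth manifolds of dimensions $m\ge 3$ and $n\ge 2$. Metrics and harmonic maps are smooth, spaces of metrics have the $C^\infty$ topology, and ``generic'' means ``outside a meager set''.

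\begin{theorem}\label{main-theorem}
For a generic pair of metrics $g$ on $M$ and $h$ on $N$, every nonconstant harmonic map $u:(M,g)\to (N,h)$ is of one of the following types:
\begin{enumerate}
\item $du$ has rank $\min(m,n)$ somewhere, and $u$ has no nontrivial Jacobi fields.
\item $u=c\circ\phi$, where $c:\RR/\ZZ\to N$ is a closed geodesic and $\phi:M\to\RR/\ZZ$ is harmonic. In this case the maps $u_s=c\circ(\phi+s)$ are all harmonic, and for all but finitely many $s\in\RR/\ZZ$, the only Jacobi fields along $u_s$ are the constant multiples of $\partial_su_s$.
\end{enumerate}
\end{theorem}

The exceptional values of $s$ really occur; see Remark~\ref{example-remark}.

We often use Aronszajn's unique continuation theorem \cite{Aro57}: on a connected manifold, a solution of a linear system with smooth coefficients and principal part $\Delta$ is identically zero if it vanishes to infinite order at one point. In particular, this applies to Jacobi fields.

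The proof of Theorem~\ref{main-theorem} begins with a form of Sard's theorem that requires no surjectivity. It says that for a generic parameter, every solution persists to first order. It is a variant of the transversality theorems in \cite{Sma65} and \cite[Chapter 5]{Hen05}.

\begin{theorem}\label{persistence-theorem}
Let $Z$ be a separable Fr\'echet space, let $H$ and $Y$ be separable Hilbert spaces, and let $\Phi$ be a map from an open subset of $Z\times H$ to $Y$. Suppose that
\begin{enumerate}
\item[(a)] $\Phi(\gamma+t\dot\gamma,x)$ is a smooth function of $(t,x)$ for all $\gamma,\dot\gamma\in Z$;
\item[(b)] $\Phi$ and $D_x\Phi$ are continuous, and $D_\gamma\Phi(\gamma,x)\dot\gamma$ is linear in $\dot\gamma$ and continuous in $(\gamma,x,\dot\gamma)$;
\item[(c)] at each zero of $\Phi$, the operator $D_x\Phi$ has finite-dimensional kernel and closed range.
\end{enumerate}
Then a generic $\gamma$ has the following property. Whenever $\Phi(\gamma,x)=0$ and $\dot\gamma\in Z$, there is an $\dot x\in H$ such that
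\begin{equation}\label{linearized}
 D_\gamma\Phi\,\dot\gamma+D_x\Phi\,\dot x=0.
\end{equation}
\end{theorem}

\begin{proof}
Since the range of $D_x\Phi$ is closed, we need only consider $\dot\gamma$ in a countable dense set. Fix $\dot\gamma$ and an integer $k\ge0$. Let $S$ be the set of zeros at which $\dim\ker D_x\Phi=k$ and \eqref{linearized} has no solution. By separability, it suffices to show that each $(\gamma_0,x_0)\in S$ has a neighborhood $U$ such that the projection of $S\cap U$ to $Z$ is nowhere dense.

Let $\Pi$ be the orthogonal projection onto the kernel of $D_x\Phi(\gamma_0,x_0)$. Let $P$ be the orthogonal projection onto the closed subspace $Y_0$ spanned by the range of $D_x\Phi(\gamma_0,x_0)$ and by $D_\gamma\Phi(\gamma_0,x_0)\dot\gamma$. On a small convex open neighborhood $U'$ of $(\gamma_0,x_0)$, the following hold:
\begin{enumerate}
\item[(i)] The map $(t,\dot x)\mapsto P(tD_\gamma\Phi\,\dot\gamma+D_x\Phi\,\dot x)$ is onto $Y_0$ and has a $k$-dimensional kernel.
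\item[(ii)] For some constant $C$ and some continuous seminorm $|\cdot|$ on $Z$,
\[
 \|x-x'\|\le C\bigl(\|\Phi(\gamma,x)-\Phi(\gamma',x')\|+\|\Pi(x-x')\|+|\gamma-\gamma'|\bigr).
\]
\end{enumerate}
Indeed, (i) is an open condition that holds at $(\gamma_0,x_0)$. Assertion (ii) follows from the mean value inequality, because $(D_x\Phi(\gamma_0,x_0),\Pi)$ is bounded below and because, by (b), $D_\gamma\Phi$ is locally bounded by a seminorm.

Let $U\subset U'$ be a closed neighborhood of $(\gamma_0,x_0)$ on which $x$ is bounded. Let $S'\supset S\cap U$ be the set of zeros in $U$ at which $\dim\ker D_x\Phi\ge k$. This set is closed, by upper semicontinuity of the nullity. If $(\gamma_i,x_i)\in S'$ and the $\gamma_i$ converge, then by (ii) a subsequence of the $x_i$ converges. So the projection of $S'$ is closed.

Now fix any $\gamma$. By (i),
\[
 W=\{(t,x): (\gamma+t\dot\gamma,x)\in U',\ P\Phi(\gamma+t\dot\gamma,x)=0\}
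\]
is a smooth $k$-manifold. If $(\gamma+t\dot\gamma,x)\in S'$, then the tangent space to $W$ at $(t,x)$ contains $\{0\}\times\ker D_x\Phi$ and hence equals it. Thus $(t,x)$ is a critical point of the function $t$ on $W$. By Sard's theorem, such values of $t$ form a null set. So the projection of $S'$ has empty interior.
\end{proof}

\begin{corollary}\label{counting-corollary}
If, in addition, $H$ is finite-dimensional and $D_\gamma\Phi$ has rank greater than $\dim H$ at every zero, then for generic $\gamma$ the equation $\Phi(\gamma,x)=0$ has no solutions.
\end{corollary}

By using countably many charts, we may apply these results to sections of Hilbert bundles over separable Hilbert manifolds. When the unknown $x$ is a map, we take it to be of Sobolev class $H^{\sigma+2}$ with $\sigma>m/2$. Then $\Phi$ will be an elliptic system with values in $H^\sigma$, possibly with an extra equation adjoined. Hypotheses (a) and (b) hold because the metrics are smooth, and (c) holds by the elliptic estimates. The zeros are smooth by elliptic regularity.

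Since $m\ge3$, the formula
\[
 A^{ij}=\sqrt{\det g}\,g^{ij}
\]
is a pointwise diffeomorphism from metrics $g$ to positive definite, contravariant, symmetric tensor densities $A$. We use $g$ and $A$ interchangeably. The energy
\[
 E(u)=\frac12\int_M A^{ij}(u^*h)_{ij}
\]
is linear in $A$ and linear in $h$.

\begin{lemma}\label{first-order-lemma}
For generic $(g,h)$, every Jacobi field $V$ along every harmonic map $u$ satisfies
\begin{equation}\label{domain-condition}
 h(\nabla_iV,\partial_ju)+h(\nabla_jV,\partial_iu)=0.
\end{equation}
Moreover, if $u_\eps$ is a variation of $u$ with velocity $V$, then
\begin{equation}\label{target-condition}
 \frac{d}{d\eps}\Big|_{\eps=0}\int_M A^{ij}(u_\eps^*\kappa)_{ij}=0
\end{equation}
for every symmetric $2$-tensor $\kappa$ on $N$.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{persistence-theorem} to the harmonic map equation, with $\gamma=(A,h)$. The range of the Jacobi operator is the annihilator of the Jacobi fields. So \eqref{linearized} says that the first variation $dE(u)V$ has zero derivative with respect to $\gamma$. The derivative in the direction $\dot A$ is $\int\dot A^{ij}h(\nabla_iV,\partial_ju)$, which gives \eqref{domain-condition}. The direction $\dot h=\kappa$ gives \eqref{target-condition}.
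\end{proof}

The next lemma is purely local. Assertions (1) and (2) are known \cite{BCS05,MW19,LP22}, but their proofs are short enough to include.

\begin{lemma}\label{local-lemma}
For generic $(g,h)$, the following hold:
\begin{enumerate}
\item Neither $g$ nor $h$ has a nonzero Killing field on any open set.
\item $(N,h)$ has no totally geodesic submanifold of dimension $r$ with $2\le r<n$.
\item No harmonic map from an open subset of $M$ to $N$ has constant rank $r$ with $2\le r<\min(m,n)$.
\item If $m<n$, then harmonic embeddings into $N$ of two disjoint, nonempty, open subsets of $M$ cannot have the same image.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a family of $k$-jets, defined for all large $k$, \emph{depends on $a$ functions} if it is smoothly parametrized by a manifold of dimension $(a+o(1))k^m/m!$. Thus the $k$-jet or $(k+1)$-jet of a function of $m$ variables counts as one function. Jets of functions of fewer variables, and any fixed number of real parameters, count as none.

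The $k$-jets of metrics at a point of $M$ depend on $d=m(m+1)/2$ functions. Suppose a family of jets of metrics depends on fewer than $d$ functions. Apply Corollary~\ref{counting-corollary} to the equation stating that a jet of $g$ equals a member of the family. We find that if $k$ is large, then a generic metric has no $k$-jet in the family.

{\bf Proof of (1)}: Near a point where a Killing field is nonzero, there are coordinates in which $g$ is independent of the last variable. The change of coordinates accounts for $m$ functions, so such jets depend on $m<d$ functions. The same argument applies to $h$, since $n<n(n+1)/2$.

{\bf Proof of (2)}: At a point of such a submanifold, choose independent tangent vectors $e_1,e_2$ and a nonzero normal vector $e_3$. Then for all $j\ge0$,
\[
 \Phi_j:=h\bigl((\nabla^j_{e_1,\dots,e_1}R)(e_2,e_1)e_1,\,e_3\bigr)=0.
\]
Take coordinates $y$ centered at the point with $\partial_i=e_i$ there for $i\le3$. A variation of $h$ that equals $(y^1)^{j+2}\,dy^2dy^3$ near the point has nonzero effect on $\Phi_j$ and no effect on $\Phi_0,\dots,\Phi_{j-1}$. So the derivative of $(\Phi_0,\dots,\Phi_{4n})$ with respect to $h$ has rank $4n+1$. The point and the three vectors range over a manifold of dimension $4n$, so Corollary~\ref{counting-corollary} applies.

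{\bf Proof of (3)}: Let $u$ be harmonic of constant rank $r$, where for the moment we assume only that $2\le r<n$. Locally its image is a submanifold $\Sigma$. By (2), the second fundamental form $\mathrm{II}$ of $\Sigma$ is nonzero at some point. Choose coordinates $y^1,\dots,y^r$ on $\Sigma$ centered there, and a vector field $\nu$ with constant coefficients in a chart of $N$, so that $Q=h(\mathrm{II},\nu)$ satisfies $Q_{11}(0)\ne0$.

Pull the functions $y^a$ back by $u$, and complete them to coordinates $y^1,\dots,y^m$ on $M$ by adjoining harmonic functions. In these coordinates, the tangential and normal parts of the harmonic map equation give
\begin{equation}\label{overdetermined}
 \partial_iA^{ij}+\Gamma^j_{ab}A^{ab}=0\quad(1\le j\le m),
 \qquad\qquad Q_{ab}A^{ab}=0.
\end{equation}
Here $a$ and $b$ run from $1$ to $r$. The $\Gamma^j_{ab}$ are the Christoffel symbols of $\Sigma$ if $j\le r$, and are zero otherwise.

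Use the last equation to eliminate $A^{11}$. The other equations then express each $\partial_mA^{mj}$ in terms involving no derivatives with respect to $y^m$. By induction on the number of such derivatives, the $k$-jet of $A$ at $0$ is a smooth function of the $k$-jets of
\begin{itemize}
\item $\Gamma$ and $Q$,
\item the restrictions of the $A^{mj}$ to $\{y^m=0\}$, and
\item the $d-m-1$ entries $A^{ij}$ with $i\le j<m$ other than $A^{11}$.
\end{itemize}
The change to the coordinates $y$ accounts for $m$ more functions. So, \emph{once $\Gamma$ and $Q$ are given, the jets of $g$ depend on $d-1$ functions}.

If $r<m$, then $\Gamma$ and $Q$ are functions of fewer than $m$ variables, and so they add nothing to the count. This proves (3).

{\bf Proof of (4)}: Let $u_1$ and $u_2$ have the same image $\Sigma$. By (2), there are points $x_1\ne x_2$ such that $u_1(x_1)=u_2(x_2)$ is a point where $\mathrm{II}\neq0$. As coordinates on $\Sigma$, use a chart of $M$ at $x_1$, transported by $u_1$ and changed linearly so that $Q_{11}(0)\ne0$.

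The harmonic map equation determines the $(k+2)$-jet of $u_1$ at $x_1$ from the jets of its Cauchy data on a coordinate hyperplane, together with finite jets of $g$ at $x_1$ and of $h$ at $u_1(x_1)$. Hence these data and $\nu$ determine the $k$-jets of $\Gamma$ and $Q$. The Cauchy data are functions of $m-1$ variables.

Now apply \eqref{overdetermined} to $u_2$. We obtain an equation
\[
 j^kA(x_2)=\psi(p,g,h),
\]
where $\psi$ involves only finite jets of $g$ at $x_1$ and of $h$ at $u_1(x_1)$. The parameter $p$, which includes the three points, depends on $d-1$ functions. Varying $g$ near $x_2$ changes the left side arbitrarily and leaves the right side fixed. So (4) follows from Corollary~\ref{counting-corollary}.
\end{proof}

We can now treat the maps of higher rank.

\begin{theorem}\label{higher-rank-theorem}
Suppose $(g,h)$ satisfies the conclusions of Lemmas~\ref{first-order-lemma} and~\ref{local-lemma}. If $u$ is harmonic and has rank at least $2$ somewhere, then it has rank $\min(m,n)$ somewhere, and it has no nontrivial Jacobi fields.
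\end{theorem}

\begin{proof}
The maximal rank of $du$ is attained on an open set, so it equals $\min(m,n)$ by Lemma~\ref{local-lemma}(3). Let $V$ be a Jacobi field. By unique continuation, it suffices to show that $V$ vanishes on a nonempty open set.

{\bf Case 1}: $m\ge n$. Work in a coordinate box on which $u$ is a projection. If $du(X)=0$, then \eqref{domain-condition} shows that $\nabla_XV$ is orthogonal to the image of $du$, and hence is zero. So $V=W\circ u$ for a local vector field $W$ on $N$. Now \eqref{domain-condition} says that $u^*\Lie_Wh=0$. Thus $W$ is a Killing field, and $W=0$ by Lemma~\ref{local-lemma}(1).

{\bf Case 2}: $m<n$. We first find an open set $O\subset N$ such that $u$ embeds $u^{-1}(O)$ as a nonempty, relatively closed submanifold $\Sigma$ of $O$.

Let $C$ be the compact set where $du$ has rank less than $m$. By the area formula, $u(C)$ has $m$-dimensional measure zero, so there is a point $y\in u(M)\setminus u(C)$. Its preimage is a finite set. Surround the points of that set by disjoint closed balls $D_1,\dots,D_l$, each embedded by $u$. Then $y$ has a neighborhood $O_0$ whose preimage lies in the interiors of the balls.

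For $i>1$, the closed set $D_1\cap u^{-1}(u(D_i))$ has empty interior, by invariance of domain and Lemma~\ref{local-lemma}(4). So there is a point $x\in D_1\cap u^{-1}(O_0)$ such that $u(x)\notin u(D_i)$ for all $i>1$. Take $O$ to be a small neighborhood of $u(x)$.

On $u^{-1}(O)$, write $V=W\circ u$ for a vector field $W$ on $O$. For $\kappa$ compactly supported in $O$, equation \eqref{target-condition} becomes
\[
 \int A^{ij}(u^*\Lie_W\kappa)_{ij}=0.
\]
Taking $\kappa=fh$ with $f=0$ on $\Sigma$, we get
\[
 \int|du|^2\,(df(W)\circ u)\,dv_g=0.
\]
Along $\Sigma$, $df$ can be any compactly supported conormal field. So $W$ is tangent to $\Sigma$. That is, $V=du(X)$ for a vector field $X$ on $u^{-1}(O)$.

For general $\kappa$ we now have $\int A^{ij}(\Lie_Xu^*\kappa)_{ij}=0$. Since $u^*\kappa$ is an arbitrary compactly supported symmetric tensor on $u^{-1}(O)$, it follows that $\Lie_XA=0$. Since $A$ determines $g$, the field $X$ is Killing, and $X=0$ by Lemma~\ref{local-lemma}(1).
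\end{proof}

By a theorem of Sampson \cite{Sam78}, a nonconstant harmonic map of rank at most one has the form $c\circ\phi$, where $c:\RR/\ZZ\to N$ is a prime closed geodesic and $\phi:M\to\RR/\ZZ$ is harmonic. (By unique continuation, the map is locally a harmonic function followed by a unit speed geodesic, uniquely up to isometries of $\RR$. These descriptions patch together on the universal cover of $M$. The deck transformations act by symmetries of the parametrized geodesic, hence by translations. By the maximum principle, the translations are not all trivial.)

Let $u_s=c\circ(\phi+s)$ and $T=\partial_su_s$. The second variation of energy at $u_s$ is
\[
 I_s(V,V)=\int_M\Bigl(|\nabla V|^2-|d\phi|^2\,h(R(V,T)T,V)\Bigr)\,dv_g.
\]
Since $T$ is parallel, $I_s$ splits into a tangential part, whose kernel is $\RR T$, and a normal part. To differentiate $I_s$ with respect to a parameter, we identify the bundles $u_s^*TN$ in any smooth way. On Jacobi fields, the derivative is independent of the identification.

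\begin{theorem}\label{geodesic-theorem}
For generic $(g,h)$ and for all $c$, $\phi$, and $s$ as above, every nonzero normal Jacobi field $V$ along $u_s$ satisfies
\[
 (\partial_sI_s)(V,V)\ne0.
\]
\end{theorem}

\begin{proof}
By the bumpy metrics theorem for geodesics \cite{Ano82,Whi17}, we may assume that all closed geodesics of $h$ are nondegenerate. By the implicit function theorem and separability, the pairs $(h,c)$ with $c$ prime and nondegenerate are covered, up to shifts of the parameter, by countably many local families $h\mapsto c_h$. We normalize each family by requiring $c_h(0)$ to lie on a fixed transversal. Each of the countably many nonzero classes in $H^1(M;\ZZ)$ is represented by a harmonic map $\phi_g:M\to\RR/\ZZ$, which is unique once its value at one point is fixed. So it suffices to consider a single family
\[
 u_{\gamma,s}=c_h\circ(\phi_g+s),\qquad \gamma=(g,h).
\]

Let $J_{\gamma,s}$ be the elliptic operator associated with the quadratic form
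\[
 I_s(V,V)+\int_M h(V,T)^2\,dv_g.
\]
Its kernel consists exactly of the normal Jacobi fields. Apply Theorem~\ref{persistence-theorem} to the equation $J_{\gamma,s}V=0$, with unknown $x=(s,V)$, and pair \eqref{linearized} with $V$. We find that for generic $\gamma$, for each normal Jacobi field $V$, and for each $\dot\gamma$, there is a number $\dot s$ such that
\begin{equation}\label{crossing}
 (\partial_{\dot\gamma}I_s)(V,V)+\dot s\,(\partial_sI_s)(V,V)=0.
\end{equation}

We choose $\dot\gamma$ as in \cite[Lemma 2.6]{Whi17}. Since $c$ is prime, it has an embedded arc that the rest of $c$ does not meet. Let $F\ge0$ be the squared distance to that arc, multiplied by a cutoff function supported near an interior point. Then $F$ and $dF$ vanish along $c$. The Hessian of $F$ is nonnegative along $c$, and is positive definite on the normal spaces along a subarc.

For the metrics $h_t=(1+tF)h$, the curve $c$ remains a geodesic, so the maps $u_s$ do not change. The energy of an arbitrary map $v$ increases by $\frac t2\int F(v)|dv|^2\,dv_g$. Hence for $\dot\gamma=(0,Fh)$,
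\[
 (\partial_{\dot\gamma}I_s)(V,V)=\frac12\int_M|du_s|^2\,\nabla^2F(V,V)\,dv_g.
\]
The map $\phi$ is onto, since it is not null-homotopic. By unique continuation, $d\phi$ and $V$ are nonzero on dense open sets. So the integral is strictly positive, and the theorem follows from \eqref{crossing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
By Theorem~\ref{higher-rank-theorem} and Sampson's theorem, all that remains is the finiteness assertion in (2). Suppose there are nonzero normal Jacobi fields $V_i$ along $u_{s_i}$ for infinitely many distinct $s_i$. After normalizing and passing to a subsequence, we may assume that $s_i\to s$ with $s_i\neq s$, and that the $V_i$ converge smoothly to a nonzero normal Jacobi field $V$ along $u_s$. Then
\[
 I_{s_i}(V_i,V)=0=I_s(V_i,V).
\]
Subtracting, dividing by $s_i-s$, and passing to the limit gives $(\partial_sI_s)(V,V)=0$. This contradicts Theorem~\ref{geodesic-theorem}.
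\end{proof}

\begin{corollary}\label{finiteness-corollary}
For generic $(g,h)$ and every $\Lambda<\infty$, the nonconstant harmonic maps with $\sup|du|\le\Lambda$ consist of finitely many maps of type \textup{(1)} and finitely many circles of type \textup{(2)}.
\end{corollary}

\begin{proof}
The harmonic maps with $\sup|du|\le\Lambda$ form a compact set in $C^\infty$. Those near a constant map are constant by the maximum principle. Maps of type (1) are isolated by the inverse function theorem.

Near a map $u_s$ of type (2), use coordinates $(s,W)\mapsto\exp_{u_s}W$, where $W\in H^{\sigma+2}$ is $L^2$-orthogonal to $T$. Suppose $(s_i,W_i)\to(s,0)$ are critical points with $W_i\ne0$. By the elliptic estimates, a subsequence of $W_i/\|W_i\|$ converges to a nonzero Jacobi field $V$ that is $L^2$-orthogonal to $T$, and hence normal. Since $E(s,0)$ is constant and $D_WE(s,0)=0$ for all $s$, we have
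\[
 0=\partial_sE(s_i,W_i)=\tfrac12(\partial_sI_{s})(W_i,W_i)+o(\|W_i\|^2).
\]
This contradicts Theorem~\ref{geodesic-theorem}. So each circle is isolated.
\end{proof}

\begin{remark}\label{example-remark}
The exceptional values of $s$ can occur for a nonempty open set of metrics. In this remark, circles have length $2\pi$.

Let $M=S^1\times M'$, where the first nonzero eigenvalue of $(M',g')$ is $1$. Let $b(\theta)=\frac12+\eps\cos\theta$ with $\eps>0$ small, and let
\[
 A=\bigl(\partial_\theta\otimes\partial_\theta+b(\theta)(g')^{-1}\bigr)\,d\theta\,dv_{g'}.
\]
Then $\phi=\theta$ is harmonic. Let $N$ be a two-torus whose metric near the closed geodesic $c=\{y=0\}$ is
\[
 dy^2+\bigl(1-(b(\theta)-\delta)y^2\bigr)\,d\theta^2.
\]
On the $\mu$-eigenspace of $M'$, the normal part of $I_s$ is given by the operator
\[
 -\partial_\theta^2+\mu b(\theta)-b(\theta+s)+\delta.
\]
Take $\delta>0$ small compared with $\eps^2$.
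\begin{itemize}
\item For $\mu=0$, the operator is invertible, so $c$ is nondegenerate, and its index does not depend on $s$.
\item For $\mu>1$, it is positive.
\item For $\mu=1$, it is positive when $s=0$. When $s=\pi$ it equals $-\partial_\theta^2+2\eps\cos\theta+\delta$, which is invertible with one negative eigenvalue.
\end{itemize}
So the normal parts of $I_0$ and $I_\pi$ are nondegenerate and have different indices. The same is true for all nearby $(g,h)$, and so some $u_s$ has a nonzero normal Jacobi field.
\end{remark}

\section{Maps into spheres}

In this section the target is the unit sphere $S^n\subset\RR^{n+1}$, and $n\geq1$ is arbitrary.

\begin{theorem}\label{sphere-theorem}
Let $\mathcal C$ be either the space of all metrics on $M$ or a single conformal class. For a generic $g\in\mathcal C$, the following hold for every $n$ and every harmonic map $u:(M,g)\to S^n$:
\begin{enumerate}
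\item The components of $u$ span the kernel of $\Delta+|du|^2$.
\item Every Jacobi field along $u$ has the form $Cu$ for a constant skew-symmetric matrix $C$.
\end{enumerate}
\end{theorem}

Thus the energy is a Morse--Bott function whose critical manifolds are orbits of $O(n+1)$. For the role of the operator in (1) in eigenvalue optimization, see \cite{KS24}.

Write
\[
 L=\Delta+|du|^2,\qquad K=\ker L\subset C^\infty(M).
\]
The harmonic map equation is $Lu=0$. If $V$ is a vector field along $u$, then $\langle V,u\rangle=0$ and
\begin{equation}\label{normal-part}
 \langle LV,u\rangle=-2\langle du,dV\rangle.
\end{equation}
Such a $V$ is a Jacobi field if and only if $LV$ is everywhere a multiple of $u$. The proof of Lemma~\ref{first-order-lemma}, with $\dot A$ a function times $A$, shows that for generic $g\in\mathcal C$,
\begin{equation}\label{generic-jacobi}
 \langle du,dV\rangle=0\quad\text{and hence}\quad LV=0\qquad\text{for every Jacobi field $V$.}
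\end{equation}

\begin{definition}
A function $p\in C^\infty(M)$ is \emph{admissible} if $\int p\,u^af\,dv_g=0$ for every component $u^a$ of $u$ and every $f\in K$.
\end{definition}

These are the variations of the potential of $L$ under which the components of $u$ persist to first order. The next lemma says that generically everything else in $K$ persists with them.

\begin{lemma}\label{admissible-lemma}
For generic $g\in\mathcal C$, the following hold for every harmonic map $u$ into a sphere and every admissible $p$:
\begin{enumerate}
\item If $f\in K$, then the equation $Lw=-pf$ has a solution.
\item If $f_1,\dots,f_l\in K$ and $\sum\eps_if_i^2=0$, where $\eps_i=\pm1$, then there are solutions of $Lw_i=-pf_i$ such that $\sum\eps_if_iw_i=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the system for $(u,f_1,\dots,f_l)$ consisting of the harmonic map equation and the equations $Lf_i=0$, with or without the extra equation $\sum\eps_if_i^2=0$. There are countably many such systems. Let $g$ satisfy \eqref{generic-jacobi} and the conclusion of Theorem~\ref{persistence-theorem} for each of them.

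Let $\rho$ be a positive function. For the metric $\rho^{4/(m-2)}g$, the equation $Lf=0$ becomes
\[
 \operatorname{div}(\rho^2\nabla f)+\rho^2|du|^2f=0,
\]
where all operators and norms refer to $g$. Equivalently,
\[
 (\Delta+q)(\rho f)=0,\qquad q=|du|^2-\frac{\Delta\rho}{\rho}.
\]
So at $\rho=1$, the linearized equations are
\begin{equation}\label{conformal-linearization}
 L(\dot\rho u+\dot u)=-\dot qu,\qquad L(\dot\rho f_i+\dot f_i)=-\dot qf_i,
\end{equation}
where $\dot q=2\langle du,d\dot u\rangle-\Delta\dot\rho$.

Since $p$ is admissible, there is a map $w:M\to\RR^{n+1}$ with $Lw=-pu$. We choose the variation of the metric by setting
\[
 \dot\rho=\langle w,u\rangle.
\]
Theorem~\ref{persistence-theorem} provides $\dot u$ and $\dot f_i$ satisfying \eqref{conformal-linearization}. If the extra equation is present, they also satisfy $\sum\eps_if_i\dot f_i=0$.

Now $V=\dot\rho u+\dot u-w$ satisfies $\langle V,u\rangle=0$ and $LV=(p-\dot q)u$. So $V$ is a Jacobi field, and therefore $\dot q=p$ by \eqref{generic-jacobi}. The functions $w_i=\dot\rho f_i+\dot f_i$ have the required properties.
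\end{proof}

The following lemma establishes a version of Colin de Verdi\`ere's strong Arnold hypothesis \cite{CdV88} for $L$. Greilhuber and Kepplinger \cite{GK23} proved that for the Laplacian, that hypothesis fails only in infinite codimension. Wendl's work on Petri's condition \cite{Wen23} is in the same spirit, as are the infinite rank arguments in \cite{Hen05}.

\begin{lemma}\label{product-lemma}
If $g$ is as in Lemma~\ref{admissible-lemma}, then for every harmonic map into a sphere, the multiplication map $\operatorname{Sym}^2K\to C^\infty(M)$ is injective.
\end{lemma}

\begin{proof}
If not, we can diagonalize an element of the kernel to get linearly independent $f_1,\dots,f_l\in K$, with $l\ge1$, such that $\sum\eps_if_i^2=0$. Let
\[
 B(x,z)=\sum_i\eps_if_i(x)f_i(z).
\]
Let $G(x,z)$ be the integral kernel of the operator that inverts $L$ on $K^\perp$ and vanishes on $K$. For $p\in C^\infty(M)$, define
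\[
 (\mathcal Tp)(x)=\int_M G(x,z)B(x,z)p(z)\,dv_g(z).
\]

Suppose $p$ is admissible. The solutions $w_i$ in Lemma~\ref{admissible-lemma}(2) differ from $-\int G(\cdot,z)p(z)f_i(z)\,dv_g(z)$ by elements of $K$. Hence $\mathcal Tp$ lies in the finite-dimensional space spanned by products of two elements of $K$. The admissible functions have finite codimension, so $\mathcal T$ has finite rank.

It follows that there are points $x_1,\dots,x_j$ such that for every $x$, the function $G(x,\cdot)B(x,\cdot)$ agrees almost everywhere with a linear combination of the functions $G(x_i,\cdot)B(x_i,\cdot)$. Choose $x$ different from the $x_i$ with $f_1(x)\ne0$. Then $G(x,\cdot)B(x,\cdot)$ extends smoothly across $x$.

On the other hand, $B(x,\cdot)$ is a nonzero element of $K$, so it vanishes only to finite order at $x$. In normal coordinates $y$ at $x$, its leading Taylor term is a nonzero homogeneous harmonic polynomial $P$, of degree $e$ say. Also $G(x,\cdot)=a|y|^{2-m}(1+o(1))$ with $a\ne0$. Thus
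\[
 G(x,\cdot)B(x,\cdot)=aP(y)|y|^{2-m}+o(|y|^{e+2-m}).
\]
For the left side to be smooth, $P(y)|y|^{2-m}$ must be a polynomial. Squaring, we see that the irreducible polynomial $|y|^2$ divides $P^2$, and hence divides $P$. But no nonzero harmonic polynomial is divisible by $|y|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sphere-theorem}]
Let $g$ satisfy \eqref{generic-jacobi} and the conclusions of Lemma~\ref{admissible-lemma}. Suppose some $f\in K$ is not in the span of the components of $u$. By Lemma~\ref{product-lemma}, $f^2$ is not in the span of the products $u^af'$ with $f'\in K$. So there is an admissible $p$ with $\int pf^2\,dv_g\ne0$. Then $Lw=-pf$ has no solution, contrary to Lemma~\ref{admissible-lemma}(1). This proves (1).

After a rotation, we may assume that $u^1,\dots,u^l$ are linearly independent and that the other components of $u$ vanish. Let $V$ be a Jacobi field. By \eqref{generic-jacobi} and (1), there are constants $C^a_b$ such that
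\[
 V^a=\sum_{b\le l}C^a_bu^b\qquad(1\le a\le n+1).
\]
Since $\langle V,u\rangle=0$, Lemma~\ref{product-lemma} shows that the block $(C^a_b)_{a,b\le l}$ is skew-symmetric. So we can fill in the remaining columns to get a skew-symmetric matrix $C$ with $V=Cu$.
\end{proof}

\section{Generalizations}

\subsection*{Arbitrary fixed targets}
Several of the arguments above do not perturb the target, and so they apply to every target metric.

\begin{theorem}
Let $h$ be any metric on $N$. For a generic metric $g$ on $M$, the following hold:
\begin{enumerate}
\item If a harmonic map from an open subset of $M$ to $N$ has constant rank less than $m$, then its image is locally a totally geodesic submanifold.
\item Every Jacobi field along a harmonic map $u:M\to N$ satisfies \eqref{domain-condition}. Near any point where $u$ is a submersion, it is the pullback of a local Killing field of $h$.
\end{enumerate}
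\end{theorem}

\begin{proof}
The proof of Lemma~\ref{local-lemma}(3) used the genericity of $h$ only to find a point where $\mathrm{II}\ne0$. (In rank one, \eqref{overdetermined} shows directly that there is no such point.) This gives (1). For (2), repeat the proof of Lemma~\ref{first-order-lemma} with $\gamma=A$, and then Case~1 of the proof of Theorem~\ref{higher-rank-theorem}.
\end{proof}

In particular, suppose $h$ has no local Killing fields. Then for generic $g$, every harmonic map that is a submersion somewhere is nondegenerate.

\section{An open problem}

Theorem~\ref{sphere-theorem} cannot hold for every fixed target. In Remark~\ref{example-remark}, the rotations of the geodesic do not extend to isometries of $N$, and this produces degeneracies that no small change of $g$ removes. In a symmetric space, however, the transvections of a totally geodesic submanifold do extend. This leads to the following.

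\begin{conjecture}
Let $N$ be a compact, simply connected symmetric space. For a generic metric on $M$, every Jacobi field along a harmonic map from $M$ to $N$ is the pullback of a Killing field of $N$.
\end{conjecture}

Theorem~\ref{sphere-theorem} proves this for spheres. That proof depends on the fact that all the components of the map solve one scalar linear equation, and I have not found a substitute for that fact in general, even for complex projective spaces.

\end{document}
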